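\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,url}
\usepackage[margin=26mm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\dM}{d_{\mathcal M}}
\newcommand{\dB}{d_{\mathcal B}}
\newcommand{\Ff}{\mathcal F}
\newcommand{\tO}{\tilde O}

\title{The Exact Matching Distance for $2$-parameter Persistence\\ in Less Space and Less Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The matching distance compares two $2$-parameter persistence modules through the barcodes of their restrictions to lines.
For modules with $n$ generators and relations, Bjerkevik and Kerber compute it exactly in expected time $O(n^5\log^3 n)$ with $O(n^2)$ memory, and they ask whether linear memory is compatible with polynomial time.
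We show that for sparse presentations, linear memory costs no time at all: $O(n)$ words suffice for expected time $O(n^5\log^2 n)$.
For arbitrary presentations, we obtain expected time $\tO(n^{5.5})$ with $O(n)$ words, $\tO(n^5)$ with $O(n^{1.2})$ words, and $O(n^{4.55})$ with $O(n^{1.46})$ words.
These bounds come from a general time--space trade-off.
Without a restriction on memory, we reach expected time $O(n^{4.36})$.
The main tool is a data structure of size $O(k)$ that determines all changes of the barcodes over a region of slices crossed by $k$ critical lines.
\end{abstract}

\section{Introduction}

\emph{Persistent homology} describes how the topology of a data set changes with a scale parameter.
Its output, the \emph{barcode}, is obtained by matrix reduction, and two barcodes are compared by their \emph{bottleneck distance}~\cite{eh}.
Many data sets come with a second parameter, such as density.
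In that setting there is no barcode~\cite{cz}, and the natural generalization of the bottleneck distance, the interleaving distance, is NP-hard to compute~\cite{bbk}.
A common substitute is the \emph{matching distance} $\dM$.
One restricts both modules to a line of positive slope, computes the bottleneck distance there, and takes the supremum over all lines.
The result is stable under perturbations of the data~\cite{cerri,landi}.

Kerber, Lesnick and Oudot~\cite{klo} proved that $\dM$ can be computed exactly in polynomial time.
Bjerkevik and Kerber~\cite{bk} lowered the cost to expected time $O(n^5\log^3 n)$ and $O(n^2)$ memory, where $n$ counts the generators and relations of the two modules.
They also gave an algorithm with $O(n)$ memory and exponential running time.
They left open whether linear memory and polynomial time can be achieved together, and they expected that saving memory would be very hard without a serious loss of time.

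\paragraph{Contribution.}
Let $m$ be $n$ plus the number of nonzero entries of the two presentation matrices.
Thus $m=O(n^2)$ always, and $m=O(n)$ for sparse inputs, such as the $0$-dimensional homology of a bifiltered graph.
For every $S$ with $n\le S\le n^2$, we compute $\dM$ with $O(S)$ words of working memory in expected time
\begin{equation}\label{eq:main}
\tO\left(\frac{n^6}{S}+\frac{n^6m}{S^{5/2}}+\frac{n^5}{S^{(3-\omega)/2}}\right).
\end{equation}
Here $\omega$ is an exponent for matrix multiplication, and $\tO$ hides factors polylogarithmic in $n$.
The table lists some cases, together with two related bounds.
Randomness affects only the running times; the output is always correct.

\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{llll}
input & memory & expected time & \\ \hline
arbitrary & $O(n^2)$ & $O(n^5\log^3n)$ & \cite{bk}\\ \hline
$m=O(n^{1.49})$ & $O(n)$ & $O(n^5\log^2n)$ & Theorem~\ref{thm:small}\\
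arbitrary & $O(n)$ & $\tO(n^{5.5})$ & Theorem~\ref{thm:small}\\
arbitrary & $O(n^{1.2})$ & $\tO(n^{5})$ & Theorem~\ref{thm:small}\\
arbitrary & $O(n^{4/3})$ & $\tO(n^{14/3})$ & Theorem~\ref{thm:tradeoff}\\
arbitrary & $O(n^{1.46})$ & $O(n^{4.55})$ & Theorem~\ref{thm:tradeoff}\\
arbitrary & unrestricted & $O(n^{4.36})$ & Theorem~\ref{thm:fast}
\end{tabular}
\end{center}

The bounds of Theorem~\ref{thm:small} do not use fast matrix multiplication.
For $S=n^2$, the bound \eqref{eq:main} becomes $\tO(n^{2+\omega})$, and Theorem~\ref{thm:fast} lowers this exponent by $(\omega-2)^3/(\omega(\omega-1))$.
We also give a deterministic polynomial-time algorithm with $O(n)$ memory (Theorem~\ref{thm:det}).
The main ideas are the following.

\begin{itemize}
\item We divide the space of lines recursively into trapezoids. On a trapezoid where only $k$ pairs of generators or relations can change their order, we replace a presentation matrix by an equivalent matrix that has a description of size $O(k)$. We call this description a \emph{sketch}.
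\item The sketch of a trapezoid yields the sketch of any smaller trapezoid inside it in $O(k^2)$ time and $O(k)$ memory.
\item The first sketches depend on only $O(S)$ entries of a reduction of the input matrix. We compute these entries without storing the reduction.
\item We encode the bottleneck graph by a matrix that can be multiplied with a vector in nearly linear time, and we carry only a small block of its inverse through the recursion.
\end{itemize}

We do not reach the running time $\tO(n^4)$ discussed in~\cite{bk}.
We also do not reach time $\tO(n^5)$ with $O(n)$ memory when $m$ is much larger than $n^{3/2}$.

\paragraph{Motivation and related work.}
Matrix reduction can fill in a sparse matrix, so the algorithm of~\cite{bk} may need far more memory than its input occupies.
Our results show that this is avoidable.
They concern asymptotic complexity, and we make no claim about practical performance.
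Approximation algorithms for $\dM$ are given in~\cite{biasotti,kn}, and a different finite set of lines that determines $\dM$ is described in~\cite{bapat}.

From~\cite{bk} we keep the decision problem, the line and plane arrangements, and the repair of matchings by geometric augmenting paths~\cite{eik}.
The use of vineyard updates~\cite{cem} in a dual line arrangement goes back to Lesnick and Wright~\cite{lw}.
Chen and Kerber~\cite{ck} gave a Monte Carlo algorithm, based on rank computations, that computes barcodes of simplicial filtrations of bounded dimension in linear space.
A barcode algorithm of this kind can be inserted into the space-efficient scheme of~\cite{bk}, but that scheme has a time bound of at least $n^{12}$.
The recent paper~\cite{shared} preprocesses a boundary matrix by operations that are valid for a whole box of lines, and evaluates this experimentally.
Our sketches start from the same observation.
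What we add is the bound on their size and the means to compute and update them in small space.

We use several standard tools: hierarchical cuttings~\cite{chazelle}, Krylov methods over finite fields~\cite{wiedemann,ek,eggsv}, the product form known from the simplex method~\cite{doh}, and randomized slope selection~\cite{matousek}.
Testing for perfect matchings with random determinants is due to Lov\'asz~\cite{lovasz}.
Updating an inverse, or only a block of it, is the method of Sankowski~\cite{sankowski} and Harvey~\cite{harvey}.
Biclique decompositions of bottleneck graphs are used in~\cite{cabello}.

\section{Overview of our approach}

This section is informal, and nothing later depends on it.

\paragraph{Where the memory goes.}
A line in the parameter plane, called a \emph{slice}, is a point in a dual plane.
For a fixed $\lambda$, there are $O(n^2)$ dual lines such that the question $\dB\le\lambda$ has a constant answer on each of the $O(n^4)$ faces of their arrangement.
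The algorithm of~\cite{bk} walks through the faces and spends $O(n\log n)$ time on each.
It stores sorted lists of all dual lines and a reduced matrix, and both take quadratic space.
Recomputing the barcodes at every face would be far too slow.

\paragraph{Local problems.}
The dual plane can be cut into $O(n^4/k^2)$ trapezoids, each crossed by at most $k$ dual lines.
Inside one of them, all but $k$ pairs of rows or columns keep their order.
Row and column operations along these pairs do not affect any barcode in the trapezoid.
We use them to clear the corresponding entries in the two triangular matrices that describe the reduction.
Only $O(k)$ entries survive off the diagonals, and they form the sketch.

\paragraph{Two regimes.}
For $k\le S$, sketches fit into memory, and we compute each from that of its parent.
This takes $O(n^4)$ time per level of the recursion.
We go back to the input matrix only $O(n^4/S^2)$ times, at the first level where $k\le S$.
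The Lanczos method writes an inverse as a stream of rank-one matrices, so one run of it yields any $O(S)$ entries.
One run can therefore handle $\sqrt S$ columns of the reduction, which explains the term $n^6m/S^{5/2}$.

\paragraph{Matchings.}
Repairing a perfect matching from one face to the next takes $\tO(n^5)$ time in total and needs only linear memory.
To be faster, we stop using matchings at $k\approx\sqrt S$.
From there on, the bottleneck graph changes only among $O(\sqrt S)$ vertices.
The corresponding block of the inverse of its matrix has $O(S)$ entries, so it too can be computed by one Lanczos run.
It decides all faces in the trapezoid.

\section{Persistence modules and matrix reduction}

\paragraph{Model.}
We work over a fixed finite field $F$ on a real RAM.
As in~\cite{bk}, the input is read-only and only working memory is counted.
A word holds $O(\log n)$ bits or one real number.
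All reals that we store are rational functions of bounded degree in the input.
Matrices are given by lists of their nonzero entries, so a submatrix or its transpose can be multiplied with a vector in $O(m)$ operations.
Throughout, $n\le S\le n^2$.

We let $K$ be an extension of $F$ with $n^{\Theta(1)}$ elements, where the exponent is a sufficiently large constant.
An element of $K$ takes $O(1)$ words, and an operation in $K$ takes $\tO(1)$ time.
We let $\omega\in(2,3]$ be such that a recursive bilinear algorithm multiplies $k\times k$ matrices over $F$ in $O(k^\omega)$ operations.
Over $K$, we can then multiply, invert and test for singularity in $O(k^\omega)$ operations and $O(k^2)$ memory~\cite{bh}.
Our numerical exponents use $\omega=2.372$, which is valid over every field~\cite{alman}.
They decrease over any field for which a better bound holds, such as the bound $9/4$ recently announced for the complex numbers~\cite{openai}.

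\paragraph{Presentations and slices.}
A \emph{presentation} is a matrix $A$ over $F$ whose rows are called \emph{generators} and whose columns are called \emph{relations}.
We refer to both as \emph{elements}.
Each element $h$ has a grade $(h_x,h_y)\in\R^2$, and $A[g,r]\neq0$ is allowed only if the grade of $g$ is coordinatewise at most that of $r$.
At a point $p\in\R^2$, the presented module is the span of the generators of grade at most $p$, modulo the columns of grade at most $p$.
The input consists of presentations of modules $M$ and $N$ with $n$ elements in total.

A \emph{slice} is a line $y=ax+b$ with $a>0$, and we identify it with the point $s=(a,b)$.
If $a\le1$, the restriction $M^s$ is parametrized by the $y$-coordinate.
It is presented by the same matrix with the grades
\[t_h(s)=\max\{h_y,\ ah_x+b\};\]
see~\cite[Sec.~4]{bk}.
For $a>1$, the two coordinates exchange their roles.
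The matching distance is $\dM=\sup_s\dB(M^s,N^s)$.
By running the algorithm twice, we may restrict the supremum to $a\le1$.

\paragraph{The bottleneck graph.}
For two barcodes and $\lambda\ge0$, define a bipartite graph as follows.
One side consists of the bars of the first barcode and a copy of each bar of the second; the other side is defined symmetrically.
Two bars are adjacent if their left endpoints differ by at most $\lambda$ and so do their right endpoints.
A bar is adjacent to its own copy if its length is at most $2\lambda$.
Any two copies on opposite sides are adjacent.
Then $\dB\le\lambda$ if and only if this graph has a perfect matching~\cite{eh,bk}.
Adding bars of length zero does not change $\dB$.

\paragraph{Normalization.}
Choose $R>0$ such that all grades lie in $[-R,R]^2$.
For $b\le-2R$, we have $t_h=h_y$ for all $h$.
For $b\ge2R$, changing $b$ shifts all $t_h$ equally.
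So it suffices to consider slices in
\[\Omega=[0,1]\times[-2R,2R],\]
where for $a=0$ the barcodes are defined by the same grades $t_h(s)$.
On $\Omega$, all $t_h$ lie in $[-R,3R]$.
Hence $\dM\le4R$ if $M^s$ and $N^s$ have equally many infinite bars, and $\dM=\infty$ otherwise; these numbers do not depend on $s$.

For every generator $g$, we add a relation with column $e_g$ and grade $(R,13R)$.
This at most doubles $n$ and $m$, and we keep these names.
On $\Omega$, its only effect on the barcodes is that infinite bars now end at $13R$.
The bottleneck graphs for $\lambda\le4R$ do not change.
Let $f(s)$ be the bottleneck distance after this modification.
It is continuous on $\Omega$ by stability~\cite{ceh}.
Our task is to compute
\[\delta=\max_{s\in\Omega}f(s),\]
or to report that $\delta>4R$, in which case $\dM=\infty$.
Both matrices now have full row rank.

\paragraph{Factorizations.}
Let $A$ be a matrix of full row rank.
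An \emph{ordering} is a total order on its generators together with a total order on its relations.
A \emph{factorization} for an ordering is an equation
\[AV=BP,\]
where $B$ and $V$ are invertible and upper triangular, and $P$ is a $0/1$ matrix with exactly one $1$ in each row and at most one in each column.
We write $b_g$ and $v_r$ for the columns of $B$ and $V$.
If $P[g,r]=1$, then $Av_r=b_g$, and we call $(g,r)$ a \emph{bar}.
For an unpaired relation $r$, we have $Av_r=0$.

The \emph{pairing} $P$ is determined by the ranks of the lower left submatrices of $A$~\cite{cem}.
In particular, it does not change when $A$ is multiplied on either side by an invertible upper triangular matrix.
For a slice $s$, let $<_s$ be the ordering by $t_h(s)$, with ties broken by index.
The barcode at $s$ consists of the intervals $[t_g(s),t_r(s))$ for the bars $(g,r)$ of $<_s$.

The following procedure constructs what we call the \emph{canonical factorization}.
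It processes the relations in order.
Suppose that the bars $(g_1,r_1),\dots,(g_j,r_j)$ have been found and that the submatrix $A_j$ with rows $g_1,\dots,g_j$ and columns $r_1,\dots,r_j$ is invertible.
For the next relation $r$, let $v_r$ be the unique vector that has a $1$ at $r$, is supported on $\{r_1,\dots,r_j,r\}$, and for which $Av_r$ vanishes at $g_1,\dots,g_j$.
If $Av_r=0$, then $r$ is unpaired.
Otherwise, let $g_{j+1}$ be the last nonzero position of $Av_r$, and put $r_{j+1}=r$ and $b_{g_{j+1}}=Av_r$.
That nonzero entry is the Schur complement of $A_j$ in $A_{j+1}$, so $A_{j+1}$ is invertible.
The procedure solves one linear system per relation, and it needs only $O(n)$ further memory if we just want $P$.

\paragraph{Inverses in small space.}
We recall the Lanczos method in the form that we need; see~\cite{ek} for its analysis over finite fields.

\begin{lemma}\label{lem:lanczos}
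Let $X$ be a $d\times d$ matrix over a field, let $u,w$ be vectors, and put $D_\ell=\det(w^TX^{i+j+1}u)_{0\le i,j<\ell}$ for $1\le\ell\le d$.
\begin{itemize}
\item[(i)] There is a procedure that reports a breakdown if some $D_\ell$ is zero, and otherwise generates $d$ pairs of vectors $u_i,w_i$ with $X^{-1}=\sum_iu_iw_i^T$. It stores $O(1)$ vectors. For each pair, it uses $O(1)$ products of $X$ or $X^T$ with a vector and $O(d)$ further operations.
\item[(ii)] If $X$ has $d$ distinct nonzero eigenvalues, then every $D_\ell$ is a nonzero polynomial in the entries of $u$ and $w$.
\end{itemize}
\end{lemma}
\begin{proof}
(i): For a polynomial $p(z)$, let $\varphi(p)=w^TXp(X)u$.
Put $p_0=1$, $c_i=\varphi(p_i^2)$ and
\[p_{i+1}=\bigl(z-\varphi(zp_i^2)/c_i\bigr)p_i-(c_i/c_{i-1})p_{i-1},\]
omitting the last term for $i=0$.
As long as no division by zero occurs, these are the monic orthogonal polynomials of $\varphi$, and $D_\ell=c_0\cdots c_{\ell-1}$.
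The vectors $p_i(X)u$ and $p_i(X^T)w$ obey the same recurrence, and its coefficients can be computed from them.
If $c_0,\dots,c_{d-1}$ are nonzero, put $u_i=p_i(X)u/c_i$ and $w_i=p_i(X^T)w$.
Then $(w_i^TXu_j)_{i,j}$ is the identity matrix, which gives the formula for $X^{-1}$.

(ii): Over the algebraic closure, we may assume $X=\operatorname{diag}(z_1,\dots,z_d)$.
By the Cauchy--Binet formula, $D_\ell$ is the sum, over all sets $I$ of $\ell$ indices, of $\prod_{p\in I}u[p]w[p]z_p\prod_{p<q\in I}(z_p-z_q)^2$.
\end{proof}

\begin{lemma}\label{lem:selected}
Let $A_0,Y_1,Y_2$ be matrices over $F$ with $O(n)$ rows and columns, where $A_0$ is square and has nonzero leading principal minors.
Suppose that each of them, and its transpose, can be multiplied with a vector in $O(m+S)$ operations and $O(S)$ memory.
Then any $O(S)$ prescribed entries of $Y_1A_0^{-1}Y_2$ can be computed in expected time $\tO(n(m+S))$ and $O(S)$ memory.
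\end{lemma}
\begin{proof}
We precondition as in~\cite{wiedemann}.
Let $Z$ be a diagonal matrix of indeterminates.
The characteristic polynomial of $A_0Z$ has a nonzero constant term, and we claim that its discriminant is nonzero.
Indeed, setting the last indeterminate to zero turns it into $z$ times the corresponding polynomial for the leading submatrix of order one less, which has distinct nonzero roots by induction.

By Lemma~\ref{lem:lanczos}(ii), the product of the $D_\ell$ for $X=A_0Z$ is a nonzero polynomial in $Z,u,w$.
Its degree is $O(n^3)$, so by the Schwartz--Zippel lemma, random values from $K$ avoid a breakdown with probability at least $1/2$.
We repeat until this happens.
Then $Y_1A_0^{-1}Y_2=\sum_i(Y_1Zu_i)(Y_2^Tw_i)^T$, and we add the contribution of each term to the prescribed entries in $O(m+S)$ operations.
\end{proof}

In particular, the pairing for one ordering can be computed in expected time $\tO(n^2m)$ with $O(n)$ memory.
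Once it is known, entries of the factorization are cheaper to obtain.

\begin{lemma}\label{lem:entries}
Given an ordering and its pairing, any $O(S)$ prescribed entries of the matrices $B$, $B^{-1}$, $V$, $V^{-1}$ of the canonical factorization can be computed in expected time $\tO(n^2(m+S)/\sqrt S)$ and $O(S)$ memory.
\end{lemma}
\begin{proof}
Let $(g_1,r_1),\dots,(g_p,r_p)$ be the bars in the order of their relations, and index $g_j$ and $r_j$ by $j$.
With this indexing, $B$ is a lower triangular matrix $L$, and the block of $V$ on the paired relations is the inverse of an upper unitriangular matrix $U$.
We have $A_p=LU$.
The column of $V$ at an unpaired relation $r$ is $e_r-A_p^{-1}Ae_r$.
The rows of $V$ and $V^{-1}$ at unpaired relations are unit vectors, and the other rows of $V^{-1}$ form the matrix $PV^{-1}=L^{-1}A$.
So we need entries of $A_p^{-1}A$, which Lemma~\ref{lem:selected} provides, and of $U^{-1}$, $L$, $L^{-1}$ and $L^{-1}A$.

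Split $\{1,\dots,p\}$ into $O(n/\sqrt S)$ intervals of length at most $\lceil\sqrt S\,\rceil$.
For such an interval $J=\{j+1,\dots,j+q\}$, write
\[A_{j+q}=\begin{pmatrix}A_j&C_1\\ C_2&C_3\end{pmatrix}.\]
The diagonal blocks $L_J$ and $U_J$ satisfy $L_JU_J=C_3-C_2A_j^{-1}C_1$.
We compute this matrix by Lemma~\ref{lem:selected}, and then $L_J^{-1}$ and $U_J^{-1}$ by elimination in $O(q^3)\le O(nS)$ time.
Up to padding with zeros, the columns of $U^{-1}$ in $J$ and the rows of $L^{-1}$ in $J$ are
\[\begin{pmatrix}-A_j^{-1}C_1\\ I\end{pmatrix}U_J^{-1}
\qquad\text{and}\qquad
L_J^{-1}\begin{pmatrix}-C_2A_j^{-1}&I\end{pmatrix}.\]
Multiplying them by $A_p$ and $A$ gives the columns of $L$ in $J$ and the rows of $L^{-1}A$ in $J$.
Each of these four matrices has the form $Y_0+Y_1A_j^{-1}Y_2$, where the $Y_i$ and their transposes can be applied in $O(m+S)$ operations and $Y_0$ has $q$ columns or $q$ rows.
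The required entries of $Y_0$ are found with $q$ such products, and those of the second term by Lemma~\ref{lem:selected}.
So each interval takes expected time $\tO(n(m+S))$.
\end{proof}

\section{Deciding if $\dM\le\lambda$}\label{sec:decide}

Fix $\lambda\ge0$. We show how to decide whether $\delta\le\lambda$.

\paragraph{Comparisons and lines.}
A \emph{comparison} is an inequality $t_h(s)-t_{h'}(s)\le i\lambda$, where $h\ne h'$ are elements of either presentation and $i\in\{0,1,2\}$.
The outcomes of all comparisons at $s$ determine $<_s$, the pairings and the bottleneck graph.
The outcome of one comparison is determined by the signs of the four affine functions
\begin{equation}\label{eq:affine}
e-e'-i\lambda,\qquad e\in\{h_y,\ ah_x+b\},\quad e'\in\{h'_y,\ ah'_x+b\}.
\end{equation}
The zero set of each nonconstant function \eqref{eq:affine} is a line in the $(a,b)$-plane, which we label with the pair $\{h,h'\}$.
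This gives a multiset of at most $12n^2$ lines.
We generate them from the input when needed.
Lines may coincide, and we make no assumption of general position.

By a \emph{trapezoid} we mean an open trapezoid with vertical parallel sides, possibly degenerated to a triangle.
A line \emph{crosses} it if the two intersect.
A pair is \emph{free} in a trapezoid $\Delta$ if a line with that label crosses $\Delta$.
The comparisons of all other pairs are constant on $\Delta$.
We fix a \emph{base point} $s_\Delta\in\Delta$, for instance the midpoint of the vertical segment through the middle of $\Delta$.

\paragraph{A hierarchy of trapezoids.}
The next lemma is a randomized version of Chazelle's hierarchical cutting~\cite{chazelle}.
We include the proof because we must generate the hierarchy without storing it.

\begin{lemma}\label{lem:tree}
There are a constant $\rho\ge2$, numbers $k_i=k_0/\rho^i$ with $k_0=\Theta(n^2)$, and a random tree of trapezoids of bounded degree with the following properties.
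\begin{itemize}
\item[(i)] The root is the interior of $\Omega$. The children of a node are disjoint, and their union is a dense subset of it.
\item[(ii)] A node at depth $i$ is crossed by at most $k_i$ lines. The leaves are at the first depth with $k_i<1$.
\item[(iii)] The expected number of nodes at depth $i$ is $O(n^4/k_i^2)$.
\item[(iv)] The children of a node are computed with an expected $O(1)$ scans of the lines crossing it and $O(1)$ further memory.
\end{itemize}
\end{lemma}
\begin{proof}
Let a trapezoid $\Delta$ be crossed by $\ell$ lines.
Draw $c$ of them independently and uniformly, and form the vertical decomposition of their arrangement in $\Delta$.
It has at most $C_1(c+v)$ trapezoids, where $v$ is the number of pairs of drawn lines that meet in a single point inside $\Delta$.
By the $\varepsilon$-net theorem~\cite{hw}, with probability at least $1/2$, each of these trapezoids is crossed by at most $C_2\ell(\log c)/c$ lines.
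Here $C_1,C_2\ge1$ are absolute constants.
Fix $c$ so large that $\rho=\lfloor c/(C_2\log c)\rfloor$ satisfies $\rho^2\ge4C_1c$, and let $k_0$ be the least power of $\rho$ that is at least $12n^2$.

Let $\Delta$ be a node at depth $i$.
If $\ell\le k_{i+1}$, we give it a copy of itself as its only child.
Otherwise we draw samples until all trapezoids are crossed by at most $k_{i+1}$ lines, and these become the children.
Let $v_\Delta$ be the number of pairs among all lines that meet in a single point inside $\Delta$.
Conditioning on success at most doubles expectations, so the expected number of children is at most $2C_1(c+c^2v_\Delta/k_{i+1}^2)$.
The nodes at one depth are disjoint, so their values $v_\Delta$ sum to at most $k_0^2$.
The expected number $\nu_i$ of nodes at depth $i$ therefore satisfies
\[\nu_{i+1}\le\tfrac12\rho^2\nu_i+2C_1c^2\rho^{2i+2}.\]
This gives $\nu_i=O(\rho^{2i})=O(n^4/k_i^2)$.
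\end{proof}

No line crosses a leaf, so the bottleneck graph is constant on it.
The leaves are dense in $\Omega$ and $f$ is continuous.
Hence $\delta\le\lambda$ if and only if the bottleneck graph has a perfect matching at the base point of every leaf.

\paragraph{Sketches.}
We treat the two presentation matrices separately; let $A$ be one of them.
Let $<$ be an ordering with pairing $P$, and let $\Ff$ be any set of pairs of elements, which we call free.
An ordering is \emph{$\Ff$-close} to $<$ if the two disagree only on free pairs.
An element is \emph{active} if it belongs to a free pair.
A bar is \emph{live} if it contains an active element, and an element is live if it is active or belongs to a live bar.
There are at most $4|\Ff|$ live elements.

\begin{definition}
A \emph{sketch} of $A$ for $(<,\Ff)$ consists of $P$ and invertible upper triangular matrices $\hat B$ and $\hat V$ such that
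\begin{itemize}
\item every nonzero off-diagonal entry of $\hat B$ or $\hat V$ is at a free pair, and
\item $\hat A=\hat B^{-1}P\hat V$ has the same pairing as $A$ for every ordering that is $\Ff$-close to $<$.
\end{itemize}
\end{definition}

An inactive element has only a diagonal entry in its row and column of $\hat B$ or $\hat V$.
So $\hat A$ is the direct sum of its block on the live elements and a scaled copy of the rest of $P$.
The pairing of a direct sum is the union of the pairings of its summands.
It follows that \emph{a bar that is not live is a bar for every $\Ff$-close ordering}.
We store only the live block of a sketch, which takes $O(|\Ff|)$ words.

\begin{lemma}\label{lem:sparsify}
Let $AV=BP$ be a factorization for $<$.
For a generator $y$, let $\Phi_y$ consist of $y$ and all generators $x<y$ with $\{x,y\}\in\Ff$.
Let $\hat B$ be the matrix whose column $\hat b_y$ is supported on $\Phi_y$ and solves
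\begin{equation}\label{eq:local}
B[\Phi_y,\Phi_y]\,\hat b_y=e_y .
\end{equation}
Define $\hat V$ from $V$ in the same way. Then $P,\hat B,\hat V$ form a sketch for $(<,\Ff)$.

If $A$ has $d$ elements and any column of $B$ or $V$ can be generated in time $\tau$, then this sketch can be computed in time $O(d(\tau+d+|\Ff|))$ with $O(d+|\Ff|)$ memory.
\end{lemma}
\begin{proof}
The matrix $B[\Phi_y,\Phi_y]$ is invertible and triangular, so $\hat B$ is well defined and has a nonzero diagonal.
By \eqref{eq:local}, the upper triangular matrix $\gamma=B\hat B$ has ones on the diagonal and zeros at all free pairs.
It is therefore upper triangular for every $\Ff$-close ordering.
The same holds for $\gamma'=V\hat V$.
Since
\[\gamma^{-1}A\gamma'=\hat B^{-1}B^{-1}AV\hat V=\hat B^{-1}P\hat V,\]
we have a sketch.

We solve all systems \eqref{eq:local} simultaneously by back substitution.
For each $y$, keep a residual vector on $\Phi_y$, initially $e_y$.
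Generate the columns $b_x$ one at a time, from the last to the first.
For each $y$ with $x\in\Phi_y$, let $\hat B[x,y]$ be the residual at $x$ divided by $B[x,x]$, and subtract $\hat B[x,y]\,b_x$, restricted to $\Phi_y$, from the residual.
The memory, and the time per column, are $O(\sum_y|\Phi_y|)=O(d+|\Ff|)$.
\end{proof}

\paragraph{Moving a sketch.}
We now apply the vineyard updates of~\cite{cem} to a sketch.
Carrying out the matrix operations would destroy its sparsity, so we only record them.

\begin{lemma}\label{lem:move}
Suppose we have a sketch for $(<,\Ff)$ with $|\Ff|\le k$.
Let $<'$ be $\Ff$-close to $<$, and let $\Ff'\subseteq\Ff$.
In $O(k^2)$ time and $O(k)$ memory, we can compute a sketch for $(<',\Ff')$ and a bijection from the bars of $<$ to the bars of $<'$.
The bijection fixes the bars that are not live for $(<,\Ff)$.
If it sends $(g,r)$ to $(g',r')$, then $g$ is joined to $g'$, and $r$ to $r'$, by a possibly empty chain of pairs on which $<$ and $<'$ disagree.
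\end{lemma}
\begin{proof}
Every ordering that is $\Ff'$-close to $<'$ is $\Ff$-close to $<$.
So we may replace $A$ by the live block of $\hat A$, which has $O(k)$ elements and the factorization $B=\hat B^{-1}$, $V=\hat V^{-1}$.
Insertion sort turns $<$ into $<'$ by at most $k$ adjacent transpositions, one for each pair on which the two disagree.
We update the factorization as follows.

Suppose that we transpose generators $g<g'$, which are paired with $r$ and $r'$.
Let $c=B[g,g']/B[g,g]$.
If $c=0$, nothing changes.
Otherwise put $b^*=b_{g'}-cb_g$ and $v^*=v_{r'}-cv_r$.
Then $Av^*=b^*$, and $b^*$ vanishes at $g$.
\begin{itemize}
\item If $r<r'$, replace $b_{g'}$ by $b^*$ and $v_{r'}$ by $v^*$.
\item If $r'<r$, replace $(b_g,b_{g'})$ by $(b_{g'},b^*)$ and $v_r$ by $v^*$. The two bars exchange their generators.
\end{itemize}
Suppose that we transpose relations $r<r'$.
Let $c=V[r,r']/V[r,r]$.
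If $c=0$, nothing changes.
Otherwise put $v^*=v_{r'}-cv_r$, which vanishes at $r$, and $b^*=Av^*$.
\begin{itemize}
\item If $r$ is unpaired, or if $r$ and $r'$ are paired with generators $g<g'$, replace $v_{r'}$ by $v^*$. If $r'$ is paired with $g'$, also replace $b_{g'}$ by $b^*$.
\item Otherwise $r$ is paired with some $g$, and the last nonzero entry of $b^*$ is at $g$. Replace $(v_r,v_{r'})$ by $(v_{r'},v^*)$ and $b_g$ by $b^*$. The relations $r$ and $r'$ exchange their roles in the pairing.
\end{itemize}
In each case we obtain a factorization for the new ordering.
A bar changes only by trading an element for the one it is transposed with, and this defines the bijection.

Each step multiplies $B$ and $V$ from the right by matrices that differ from the identity in at most one $2\times2$ block.
We keep $\hat B$, $\hat V$ and the list of these blocks.
To generate a column of the current $B$ or $V$, we apply the listed matrices to a unit vector and then do one back substitution with $\hat B$ or $\hat V$.
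This takes $O(k)$ time.
Each step needs two columns to find $c$, so all steps together take $O(k^2)$ time.
Finally, we apply Lemma~\ref{lem:sparsify} with $d,\tau=O(k)$.
\end{proof}

\paragraph{Computing a sketch from the input.}
The systems \eqref{eq:local} can involve many more than $O(|\Ff|)$ entries of $B$.
We avoid this by also using entries of $B^{-1}$.

\begin{lemma}\label{lem:input}
Given an ordering $<$, its pairing, and a set $\Ff$ of at most $S$ pairs, we can compute a sketch for $(<,\Ff)$ in expected time $\tO(n^2(m+S)/\sqrt S)$ and $O(S)$ memory.
\end{lemma}
\begin{proof}
Identify the generators with their positions in $<$, and likewise the relations.
Let $\deg x$ be the number of free pairs containing $x$.
In an $\Ff$-close ordering, the position of $x$ changes by at most $\deg x$.
Such an ordering is therefore also $\Ff^+$-close, where $\Ff^+$ consists of the pairs $\{x,y\}$ of generators, or of relations, with
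\[|x-y|\le2\max\{\deg x,\deg y\}.\]
We have $|\Ff^+|\le4\sum_x\deg x=O(S)$.
By Lemma~\ref{lem:entries}, we compute the entries of $B$, $B^{-1}$, $V$ and $V^{-1}$ on the diagonal and at the pairs of $\Ff^+$.

Consider \eqref{eq:local} for $\Ff^+$.
The set $\Phi_y$ consists of the interval $I$ of all positions in $[y-2\deg y,y]$ and of some earlier positions $x$, each satisfying $y-x\le2\deg x$.
Since $B$ is triangular and $I$ is an interval, $B[I,I]^{-1}=B^{-1}[I,I]$.
So $\hat b_y$ agrees on $I$ with column $y$ of $B^{-1}$, and these entries are known.
The entry of $\hat b_y$ at an earlier position $x$ follows by back substitution from entries $B[x,x']$ with $x\le x'\le y$.
These are known as well, because $x'-x\le2\deg x$.
The total time is $O(\sum_y|\Phi_y|^2)=O(nS)$, and $\hat V$ is found in the same way.

We now have a sketch for $(<,\Ff^+)$.
Its matrix $\hat A$ has the factorization $\hat A\hat V^{-1}=\hat B^{-1}P$, whose columns can be generated in $O(S)$ time each.
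Lemma~\ref{lem:sparsify} turns this into a sketch for $(<,\Ff)$ in $O(nS)$ time.
\end{proof}

\paragraph{Barcodes at all nodes.}
A node at the first depth with $k_i\le S$ is a \emph{top node}.
The sketch of a node $\Delta$ is taken for the ordering at $s_\Delta$ and the pairs that are free in $\Delta$.
The words ``active'' and ``live'' in $\Delta$ refer to the same data.

\begin{proposition}\label{prop:traverse}
We can traverse the tree depth first in expected time $\tO(n^4+n^6(m+S)/S^{5/2})$ and $O(S)$ memory, so that the pairings at the base point are available at each top node and each of its descendants.
Below the top nodes, we also have the bijection of Lemma~\ref{lem:move} from the bars of the parent.
\end{proposition}
\begin{proof}
There are $O(n^4/S^2)$ nodes down to the top nodes, in expectation.
For each of them we scan all lines, which takes $O(n^6/S^2)\le O(n^4)$ time in total.

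Suppose that we know the pairings at a top node.
We list the lines crossing it and compute its sketches by Lemma~\ref{lem:input}.
For its descendants, we obtain the lists by scanning the list of the parent, and the sketches by Lemma~\ref{lem:move}.
The full pairings are kept in one array.
On entering a node, we overwrite the live bars of its parent, and on leaving it, we restore them.
A node at depth $i$ needs $O(k_i)$ memory and $O(k_i^2)$ time.
So the recursion stack has size $O(S)$, and each depth takes expected time $O(n^4)$.

It remains to find the pairings at the top nodes.
For the first one, we use Lemma~\ref{lem:selected}, in time $\tO(n^2m)\le\tO(n^4)$.
Let two consecutive top nodes have their lowest common ancestor at depth $i$.
Their orderings disagree only on pairs that are free in this ancestor, so at most $k_i$ adjacent transpositions lead from one to the other.
We generate them by insertion sort, in stages of at most $S$ transpositions.
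For each stage, we let $\Ff$ be the set of pairs transposed in it, and apply Lemmas~\ref{lem:input} and~\ref{lem:move} to get the pairings at its end.

The number of transitions with an ancestor at depth $i$ is at most the number of nodes at depth $i+1$.
So the expected number of stages is
\[\sum_{i:\,k_i>S}O\left(\frac{n^4}{k_i^2}\cdot\frac{k_i}{S}\right)=O\left(\frac{n^4}{S^2}\right).\]
Altogether, we make $O(n^4/S^2)$ calls to Lemma~\ref{lem:input}, and the stages spend $O(n^4)$ time in Lemma~\ref{lem:move}.
\end{proof}

\paragraph{Perfect matchings.}
We search for augmenting paths as in~\cite{eik}, with a structure of linear size in place of a range tree.

\begin{lemma}\label{lem:augment}
Given a matching in a bottleneck graph, we can find an augmenting path, or decide that there is none, in $O(n\log n)$ time and $O(n)$ memory.
\end{lemma}
\begin{proof}
For a breadth-first search along alternating paths, it suffices to report and delete an unvisited neighbor of a given vertex in $O(\log n)$ time.
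This is trivial for edges that involve copies.
For the others, divide the bars on the side being searched into groups.
Each group starts at the smallest remaining left endpoint $x$ and takes all bars with left endpoint in $[x,x+2\lambda]$.
A query interval of length $2\lambda$ for the left endpoint meets at most two groups, and in each of them it imposes only an upper bound or only a lower bound.
Store each group in a balanced tree sorted by right endpoint, whose nodes record the smallest and largest undeleted left endpoint below them.
Queries and deletions then take $O(\log n)$ time.
\end{proof}

In particular, we can test one slice from scratch in $O(n^2\log n)$ time once its pairings are known.

\begin{theorem}\label{thm:decide}
We can decide whether $\delta\le\lambda$ in expected time $O(n^5\log n)+\tO(n^6m/S^{5/2})$ with $O(S)$ memory.
\end{theorem}
\begin{proof}
We run the traversal of Proposition~\ref{prop:traverse} and keep a perfect matching for the most recent leaf.
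We name each bar by its generator, so the vertex set never changes.
At a new leaf, we discard the matching edges that are no longer in the graph and apply Lemma~\ref{lem:augment} repeatedly.
If the matching cannot be completed, then $\delta>\lambda$.
If it can be completed at all leaves, then $\delta\le\lambda$.

Let two consecutive leaves have their lowest common ancestor $\Delta$ at depth $i$.
The bars that are not live in $\Delta$ are present at both leaves.
Their elements are inactive, so these bars and their copies induce the same graph at both.
Hence we discard only $O(k_i)$ edges.
The expected number of augmentations is $O(n)+\sum_iO(n^4/k_i^2)\cdot k_i=O(n^4)$, and we spend $O(n)$ further time per leaf.
Since $n^6S/S^{5/2}\le n^{4.5}$, the bound follows.
\end{proof}

\section{Computing $\dM$}\label{sec:search}

We first decide whether $\delta\le0$ and whether $\delta\le4R$.
After that, we may assume $0<\delta\le4R$.

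\paragraph{Candidate values.}
As in~\cite{bk}, we now regard $\lambda$ as a third coordinate, called the \emph{level}.
Consider the zero sets of the functions \eqref{eq:affine} that are nonconstant in $(a,b,\lambda)$, together with the five planes that bound $\Omega\times[0,\infty)$.
These are $O(n^2)$ planes.

\begin{lemma}\label{lem:vertex}
The number $\delta$ is the level of a vertex of this arrangement.
\end{lemma}
\begin{proof}
Whether $f(s)\le\lambda$ depends only on the signs of the functions \eqref{eq:affine} at $(s,\lambda)$.
So the set $\{(s,\lambda)\mid s\in\Omega,\ 0\le\lambda<f(s)\}$ is a union of relatively open faces of the arrangement.
It is bounded and nonempty, and the supremum of its levels is $\delta$.
Its closure is a finite union of polytopes, so it attains this level at a vertex.
\end{proof}

\paragraph{Searching in small space.}
We adapt randomized slope selection~\cite{matousek} by treating the planes in groups.

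\begin{lemma}\label{lem:search}
If $\delta\le\lambda$ can be decided for every $\lambda\ge0$ in expected time $T$ with $O(S)$ memory, then $\delta$ can be computed in expected time $O((T+n^6S^{-1}\log n)\log n)$ with $O(S)$ memory.
\end{lemma}
\begin{proof}
Call a plane or line \emph{horizontal} if its level is constant.
Split the planes by index into $O(n^2/S)$ groups of size at most $S$.
A \emph{task} consists of a non-horizontal plane $H$ and two groups, which may be equal.
Its lines are the non-horizontal lines in which the planes of these groups meet $H$.
Every pair of its lines that meet in a single point contributes the level of that point as a \emph{candidate}.
The level of every horizontal plane is also a candidate.
Counted with multiplicity, there are $O(n^6)$ candidates.

We claim that $\delta$ is a candidate.
By Lemma~\ref{lem:vertex}, it is the level of a point that is the intersection of three planes.
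If one of them is horizontal, we are done.
Otherwise at most one of their three pairwise intersections is horizontal, and the other two are lines of a common task.

We maintain numbers $\lambda_-<\delta\le\lambda_+$, starting with $0$ and $4R$.
Two lines of a task meet at a level in $(\lambda_-,\lambda_+)$ if and only if they appear in strictly opposite orders in $H$ at the levels $\lambda_-$ and $\lambda_+$.
To count these pairs, sort the lines by position at level $\lambda_-$, breaking ties by position at level $\lambda_+$.
Then count the strict inversions of the positions at level $\lambda_+$ by merge sort.
This takes $O(S\log n)$ time and $O(S)$ memory per task, and there are $O(n^6/S^2)$ tasks.

In each round, we count all candidates in $(\lambda_-,\lambda_+)$.
If there are none, then $\delta=\lambda_+$.
Otherwise we draw a uniformly random index and locate the corresponding horizontal plane or task in a second pass.
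In a task, we find the candidate by trying all $O(S^2)\le O(n^6/S)$ pairs of lines.
We call the decision algorithm on it and update $\lambda_-$ or $\lambda_+$.
With constant probability, a round removes a constant fraction of the candidates in the interval.
So the expected number of rounds is $O(\log n)$.
\end{proof}

Theorem~\ref{thm:decide} and Lemma~\ref{lem:search} give our first main result.

\begin{theorem}\label{thm:small}
For $n\le S\le n^2$, the matching distance can be computed exactly with $O(S)$ memory in expected time
\[O(n^5\log^2n)+\tO(n^6m/S^{5/2}).\]
In particular, if $m=O(n^{3/2-\varepsilon})$ for a fixed $\varepsilon>0$, it can be computed with $O(n)$ memory in expected time $O(n^5\log^2n)$.
\end{theorem}

\paragraph{A deterministic algorithm.}
If any polynomial running time is acceptable, we do not need randomness.

\begin{theorem}\label{thm:det}
The matching distance can be computed exactly by a deterministic polynomial-time algorithm with $O(n)$ memory.
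\end{theorem}
\begin{proof}
We enumerate the candidates and return the least nonnegative one that passes the decision test.
In Lemma~\ref{lem:tree}, we try all samples until one succeeds.
The tree has bounded degree and logarithmic depth, hence polynomial size.
At every leaf, we compute the pairings by the canonical procedure and a matching from scratch.

It remains to solve an invertible $d\times d$ system $Xx=y$, which we do by Wiedemann's method~\cite{wiedemann}.
Start with $z=y$.
While $z\ne0$, pick a coordinate where $z$ is nonzero, and compute that coordinate of $X^iz$ for $0\le i<2d$.
The Berlekamp--Massey algorithm finds the minimal polynomial $p$ of this sequence.
It is nonconstant and divides the minimal polynomial of $z$ under $X$.
Replacing $z$ by $p(X)z$ divides the latter by $p$.
After at most $d$ rounds, the product of the polynomials found is the minimal polynomial $p_0+t\,q(t)$ of $y$.
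Here $p_0\ne0$ since $X$ is invertible, and $x=-q(X)y/p_0$.
Only $O(1)$ vectors and polynomials are stored at any time.
\end{proof}

\section{A more time-efficient algorithm}

We return to the decision problem for a fixed $\lambda$ and replace most augmentations by linear algebra.
We still use the traversal of Proposition~\ref{prop:traverse}.

\paragraph{The matrix of a bottleneck graph.}
Number the vertices on each side by $1,\dots,d$, where $d\le n$.
For variables $x_1,\dots,x_d,y_1,\dots,y_d$, let
\[X[p,q]=\begin{cases}1/(x_p-y_q)&\text{if $p$ and $q$ are adjacent,}\\ 0&\text{otherwise.}\end{cases}\]
If there is no perfect matching, then $\det X=0$.

\begin{lemma}\label{lem:cauchy}
\begin{itemize}
\item[(i)] If there is a perfect matching, then $\det X$ is a nonzero rational function. If the edges $(p,p)$ form one, then the determinants $D_\ell$ of Lemma~\ref{lem:lanczos} are nonzero rational functions of $x,y,u,w$.
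\item[(ii)] For values in $K$ with $x_p\ne y_q$ for all $p,q$, both $X$ and $X^T$ can be multiplied with a vector in $\tO(n)$ time and memory.
\end{itemize}
\end{lemma}
\begin{proof}
(i): For the first claim, we may renumber the vertices so that the matching consists of the edges $(p,p)$.
Substitute $x_p=y_p+\tau/z_p$ with new variables $\tau$ and $z_p$.
Then $\tau X$ is regular at $\tau=0$, with value $\operatorname{diag}(z_1,\dots,z_d)$.
Both $\det X$ and $D_\ell$ are homogeneous in the entries of $X$, and they are nonzero for this diagonal matrix by Lemma~\ref{lem:lanczos}(ii).

(ii): The edges between bars are the incidences between $O(n)$ points and $O(n)$ axis-parallel squares.
A range tree~\cite[Ch.~5]{dutch} partitions them into complete bipartite graphs with $O(n\log^2n)$ vertices in total.
The edges between copies form one more complete bipartite graph, and only $O(n)$ edges remain.
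On a complete bipartite graph, the product with a vector $c$ amounts to evaluating $\sum_qc_q/(t-y_q)$ at the points $t=x_p$.
We add the fractions by divide and conquer, and use fast multipoint evaluation on the numerator and the denominator~\cite[Ch.~10]{gg}.
This takes nearly linear time in the number of vertices.
\end{proof}

\paragraph{Changes inside a trapezoid.}
Call a vertex of the bottleneck graph live in $\Delta$ if it is a live bar or the copy of one.
The two sides have equally many live vertices.
When we pass from $\Delta$ to a child $\Delta'$, we transfer the vertex numbers along the bijection of Lemma~\ref{lem:move}.
Every vertex that is live in $\Delta'$ is then also live in $\Delta$.

\begin{lemma}\label{lem:local}
With this numbering, the bottleneck graphs at $s_\Delta$ and $s_{\Delta'}$ differ only in edges between two vertices that are live in $\Delta$.
\end{lemma}
\begin{proof}
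A bar that is not live is fixed by the bijection and consists of inactive elements.
So its adjacency to its own copy does not change, and the edges between copies never change.
It remains to consider its adjacency to another bar.

Let $h$ be inactive.
All comparisons that involve $h$ are constant on $\Delta$.
Suppose that the orderings at $s_\Delta$ and $s_{\Delta'}$ disagree on a pair $\{h',h''\}$.
By continuity, $t_{h'}=t_{h''}$ at some point of the segment from $s_\Delta$ to $s_{\Delta'}$, and this segment lies in $\Delta$.
Hence $h'$ and $h''$ have the same outcomes in all comparisons with $h$, throughout $\Delta$.
By Lemma~\ref{lem:move}, the bijection changes the generator and the relation of a bar only along chains of such pairs.
So it preserves their comparisons with $h$.
\end{proof}

Let $X$ and $X'$ be the matrices at $s_\Delta$ and $s_{\Delta'}$, and suppose that $X$ is invertible.
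Let $W$ be the block of $X^{-1}$ whose rows and columns belong to the live vertices of $\Delta$, and let $E$ be the live block of $X'-X$.
By Lemma~\ref{lem:local}, $X'-X$ vanishes outside this block.
Therefore $\det X'=\det X\cdot\det(I+WE)$.
If this is nonzero, the identity $X'^{-1}=X^{-1}-X^{-1}(X'-X)X'^{-1}$ shows that the corresponding block of $X'^{-1}$ is
\begin{equation}\label{eq:woodbury}
(I+WE)^{-1}W.
\end{equation}
This contains the block that we need for $\Delta'$.

\paragraph{The algorithm.}
Fix a number $\kappa$ with $1\le\kappa\le\sqrt S$.
A node at the first depth with $k_i\le\kappa$ is a \emph{switch node}.
At each switch node, we do the following.
\begin{enumerate}
\item Compute a perfect matching from scratch. If there is none, answer $\delta>\lambda$. Otherwise number the vertices so that it consists of the edges $(p,p)$.
\item Choose random values in $K$ for the $x_p$ and $y_q$, and compute the block $W$ of $X^{-1}$.
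\item Visit all descendants, and compute their blocks by \eqref{eq:woodbury}. If some $I+WE$ is singular, test the base point of that descendant from scratch. If it has no perfect matching, answer $\delta>\lambda$.
\end{enumerate}
We declare a \emph{failure} if some $x_p$ equals some $y_q$, if the computation in Step~2 breaks down, or if the test in Step~3 does find a perfect matching.
After a failure, we restart the whole decision algorithm.
If the traversal ends, the matrix at every leaf is invertible, and we answer $\delta\le\lambda$.
Both answers are always correct.

For Step~2, we run Lemma~\ref{lem:lanczos} with random vectors $u,w$ over $K$.
The tree and the vertex numberings do not depend on the values of $x,y,u,w$, and the tree has polynomial size.
So a failure requires one of polynomially many rational functions to vanish.
By Lemma~\ref{lem:cauchy}(i), these functions are nonzero.
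After multiplying $X$ by $\prod_{p,q}(x_p-y_q)$, they become polynomials of degree $n^{O(1)}$.
By the choice of $K$, a run fails with probability at most $1/4$, and restarts cost only a constant factor.

Step~1 takes $O(n^2\log n)$ time.
In Step~3, a node at depth $i$ takes $\tO(k_i^\omega)$ time and $O(k_i^2)$ memory, so the recursion stack has size $O(\kappa^2)\le O(S)$.
If Step~2 takes time $T_2\ge n^2$, then the three steps take expected total time
\begin{equation}\label{eq:cost}
\tO\Bigl(\frac{n^4}{\kappa^2}\,T_2+\sum_{i:\,k_i\le\kappa}\frac{n^4}{k_i^2}\,k_i^\omega\Bigr)
=\tO\Bigl(\frac{n^4}{\kappa^2}\,T_2+n^4\kappa^{\omega-2}\Bigr).
\end{equation}

\begin{theorem}\label{thm:tradeoff}
For $n\le S\le n^2$, the matching distance can be computed exactly with $O(S)$ memory in expected time
\[\tO\bigl(n^6/S+n^6m/S^{5/2}+n^5/S^{(3-\omega)/2}\bigr).\]
\end{theorem}
\begin{proof}
If $S$ is smaller than the $\tO(n)$ memory needed in Lemma~\ref{lem:cauchy}(ii), then $n^5=\tO(n^6/S)$ and Theorem~\ref{thm:small} applies.
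Otherwise take $\kappa=\sqrt S$.
In Step~2, generating all pairs $u_i,w_i$ takes $\tO(n^2)$ time.
We keep only their $O(\kappa)$ live coordinates and collect them in batches of $\lceil\kappa\rceil$ pairs.
The contribution of a batch to $W$ is one product of matrices with $O(\kappa)$ rows and columns.
So $T_2=\tO(n^2+n\kappa^{\omega-1})$, with $O(S)$ memory.

Since $\kappa\le n$, the bound \eqref{eq:cost} is $\tO(n^6/S+n^5/S^{(3-\omega)/2})$.
The traversal takes expected time $\tO(n^6/S+n^6m/S^{5/2})$ by Proposition~\ref{prop:traverse}.
Lemma~\ref{lem:search} completes the proof.
\end{proof}

\paragraph{Unrestricted memory.}
With more memory, Step~2 can use a faster inversion algorithm.
Eberly, Giesbrecht, Giorgi, Storjohann and Villard~\cite[Thm.~4.2 of the arXiv version]{eggsv} prove the following.
Let $\theta=3-1/(\omega-1)$.
An invertible $d\times d$ matrix over a field can be inverted by a Las Vegas algorithm that uses, in expectation, $\tO(d^{\theta-1})$ products of the matrix or its transpose with a vector and $\tO(d^\theta)$ further field operations.

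\begin{theorem}\label{thm:fast}
The matching distance can be computed exactly in expected time $\tO(n^\eta)$, where
\[\eta=2+\omega-\frac{(\omega-2)^3}{\omega(\omega-1)}.\]
For $\omega=2.372$, this gives $\eta<4.36$.
\end{theorem}
\begin{proof}
We have $\theta\ge2$ and $\omega-\theta=(\omega-2)^2/(\omega-1)>0$.
Take $S=n^2$ and $\kappa=n^{\theta/\omega}\le n$.
In Step~2, we compute all of $X^{-1}$ with the algorithm just quoted, using Lemma~\ref{lem:cauchy}(ii) for the products.
Since $X$ might be singular, we make $O(\log n)$ attempts, stop each after twice the bound on its expected time, and declare a failure if none finishes.
If $X$ is invertible, this happens with probability at most $n^{-c}$, for a constant $c$ of our choice.
So a run of the decision algorithm still fails with probability at most $1/2$.

Now $T_2=\tO(n^\theta)$, and both terms of \eqref{eq:cost} are $\tO(n^{4+\theta(\omega-2)/\omega})$.
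This exponent equals $2+\omega-(\omega-2)(\omega-\theta)/\omega=\eta$.
For $S=n^2$, the traversal and the extra work in Lemma~\ref{lem:search} take expected time $\tO(n^4)$.
\end{proof}

\section{Conclusion}

For sparse presentations, the exact matching distance can be computed in linear memory within the time bound of~\cite{bk}.
For all presentations, both the time and the memory of that algorithm can be reduced by polynomial factors at once.
Going far below linear memory would require progress on a more basic problem.
Deciding whether $\dM(M,0)$ is finite means deciding whether the presentation matrix has full row rank, and we know of no polynomial-time algorithm for this with $O(n^{1-\varepsilon})$ memory.

Two natural targets remain open.
The first is time $\tO(n^5)$ with $O(n)$ memory for dense presentations.
The only obstacle in our algorithm is the cost of Lemma~\ref{lem:entries}.
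The second is time $\tO(n^4)$.
With quadratic memory, our barcode computations and the search already meet this bound, so only the perfect matchings stand in the way.
Faster inversion algorithms, for instance those based on rectangular matrix multiplication~\cite{cky}, can lower the exponent in Theorem~\ref{thm:fast} somewhat.
However, the term $n^4\kappa^{\omega-2}$ in \eqref{eq:cost} keeps this approach above $n^4$ unless matrices can be multiplied in essentially quadratic time.
To avoid that term, one would like an analogue of sketches for matchings, that is, a description of size $O(k)$ in place of a $k\times k$ block of an inverse.

\end{document}
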